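\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\mO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sT}{\mathsf T}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\se}{\mathsf e}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\val}{val}

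\title[New-way integrals for $G_2$]{A Short Proof of the New-way Integral Representation of the Standard $\mathcal L$-function of $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segal proved that the twisted standard partial $\cL$-function of a cuspidal representation of $G_2$ is represented by an integral against a degenerate Eisenstein series on a quasi-split form of $Spin_8$. We give a short proof. The hard part, the unramified computation, is deduced from the Godement--Jacquet functional equation for $GL_2$, the uniqueness of a Jacquet integral on $Spin_8$, and Liouville's theorem. It needs no approximate generating function and treats all \'etale cubic algebras at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi$ be an irreducible cuspidal representation of the split group $G=G_2$ over a number field $F$, and let $\chi$ be a Hecke character. The partial $\cL$-function $\cL^S(s,\pi,\chi,\st)$ of degree $7$ is an Euler product that converges in a half plane, and the Rankin--Selberg method seeks to continue it by writing it as an integral. Ginzburg \cite{Gi} found such an integral for generic $\pi$, and Ginzburg and Hundley \cite{GH} found a doubling integral on $E_8$.

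This paper concerns the integrals of Gurevich--Segal \cite{GS} and Segal \cite{Se}, which are indexed by \'etale cubic algebras $E/F$. Such an algebra determines a quasi-split form $H_E\supset G$ of $Spin_8$, a normalized Eisenstein series $\mathcal E_E^*$ on $H_E$, and a character $\Psi_E$ of the Heisenberg unipotent subgroup $U\subset G$. Every cuspidal $\pi$ has a non-zero $\Psi_E$-Fourier coefficient for some $E$ \cite[Theorem 3.1]{Gan}. We reprove the main theorem of \cite{Se}; the precise statement is Theorem \ref{main}.

\begin{Main}[Segal]
Suppose that $\pi$ supports the $\Psi_E$-Fourier coefficient. For factorizable data unramified outside a sufficiently large finite set $S$,
\[
\int_{G(F)\bs G(\A)}\varphi(g)\,\mathcal E_E^*(\chi,s,f,g)\,dg=\cL^S(s+\tfrac12,\pi,\chi,\st)\,d_S(s,\varphi_S,f_S).
\]
The data can be chosen to make $d_S$ holomorphic and non-zero at any prescribed point. Consequently $\cL^S(s,\pi,\chi,\st)$ continues meromorphically to $\C$.
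\end{Main}

The integral unfolds to a model that is not unique. As in the ``new way'' of Piatetski-Shapiro and Rallis \cite{PSR}, one must therefore evaluate the unramified integral for \emph{every} $(U,\Psi_E)$-equivariant functional. In \cite{GS,Se} this takes three calculations: the Satake transform of an approximate generating function, its $\Psi_E$-Fourier coefficient, and the convolution of the unfolded section with a Hecke operator of $G_2$. Pollack \cite{Po} shortened these calculations using cubic rings, and \cite{CDDHPR} extended his treatment to the primes $2$ and $3$ for split $E$. These are the simplest accounts known to us, and they retain all three steps.

Our proof has none of the three. The local identity says that a Hecke polynomial $\ell(t)$, where $t=\chi(\varpi)q^{-s-1/2}$, carries the unfolded section $\cF_t$ to a multiple of a delta function. It can be tested after integrating over the opposite unipotent group $\bar U$. The key observation is that the big cell of the flag variety of $H_E$, divided by $\bar U$, is the space of $2\times2$ matrices. The Fourier transform on this space turns $\ell(t)\cF_t$ into a Jacquet integral on $H_E$. After division by a scalar $C(t)$, the result is holomorphic for $|t|<1$ and invariant under $t\mapsto 1/(qt)$. It is therefore constant. The scalar $C(t)$ is a single value of the Jacquet integral, and we compute it directly.

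The individual tools are familiar. The reduction to $GL_2$ and $GL_1$ is in the spirit of proofs of the multiplicativity of $\gamma$-factors, such as \cite{LR}, and it is an old device to identify an unramified integral from its functional equation. The symmetry of the Jacquet integral follows from uniqueness, as in \cite{CS,Ka}. The evaluation of $C(t)$ is a Fourier--Jacobi calculation of the kind found in \cite{Ik}. The orbits in Section \ref{sec:orbits} were determined in \cite{Ji,Se}, and Sections \ref{sec:unfold} and \ref{sec:ram} follow the plan of \cite{GS,Se}. We prove these parts as well, so that no result of \cite{GS,Se,Po} is used. The new argument is Section \ref{sec:unr}.

\section{Preliminaries}

\subsection{The Groups}
Write $\Tr$ and $\Nm$ for the trace and norm of $E$. Let $b^\#$ be the quadratic adjoint, so that $bb^\#=\Nm b$, and put $b\times c=(b+c)^\#-b^\#-c^\#$. Then $1\times b=\Tr b-b$.

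Let $H=H_E$ be the simply connected quasi-split group of type $D_4$ attached to $E$, with a Chevalley--Steinberg system invariant under triality. The fixed group of triality is $G$. Its simple roots are $\alpha$ (short) and $\beta$ (long), and its highest root is $\theta=3\alpha+2\beta$. One root of $H$ lies over each long root of $G$, and three lie over each short root. This gives root groups $x_\gamma:F\to H(F)$ for long $\gamma$ and $x_\gamma:E\to H(F)$ for short $\gamma$. The root groups of $G$ are the $x_\gamma(F)$.

Root groups of orthogonal roots commute. For short $\gamma$, the Chevalley relations for the conjugate $x_\gamma(b)x_\delta(c)x_\gamma(-b)$ give
\begin{equation}\label{comm}
\begin{array}{ll}
x_\delta(c)\,x_{\delta+\gamma}(\pm\Tr bc), & \delta\text{ short, at angle }60^\circ,\\[2pt]
x_\delta(c)\,x_{\delta+\gamma}(\pm b\times c)\cdots, & \delta\text{ short, at angle }120^\circ,\\[2pt]
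x_\delta(c)\,x_{\delta+\gamma}(\pm cb)\,x_{\delta+2\gamma}(\pm cb^\#)\cdots, & \delta\text{ long, at angle }150^\circ.
\end{array}
\end{equation}
The omitted factors belong to the long roots between $\delta$ and $\gamma$. The signs depend only on the roots, and none of them will matter.

Let $P_E=M_EU_E$ be the stabilizer of the line through the highest root vector $\se_\theta$, and let $\nu$ be the character by which $P_E$ acts on it. Put $P=MU=P_E\cap G$. The roots of $M$ are $\pm\alpha$, and its center is $T^\mu=\theta^\vee(\mathbb G_m)$. The modulus characters of $P_E$ and $P$ are $|\nu|^5$ and $|\nu|^3$. A bar denotes the opposite unipotent group. The other standard maximal parabolic subgroup of $G$ is $Q=LV$. We write $R\subset V$ for the subgroup with roots $2\alpha+\beta$, $3\alpha+\beta$, $\theta$.

\subsection{Characters of $U$}
Fix a generator $e$ of the algebra $E$ and a non-trivial character $\psi$ of $F\bs\A$. Put
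\[
m_e=x_{-\alpha}(e),\qquad \mu=w_\beta m_e,
\]
where $w_\beta$ is the element $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $SL_2$ of $\beta$. For $u\in U$ let $\lambda(u)$ be the $\beta$-coordinate of $m_eum_e^{-1}$, and set
\[
\Psi_E=\psi\circ\lambda,\qquad U^\mu=\ker\lambda,\qquad W_\varphi(g)=\int_{U(F)\bs U(\A)}\varphi(ug)\overline{\Psi_E(u)}\,du .
\]
The coefficients of $\lambda$ are those of the binary cubic $\Nm(X\pm eY)$. Thus $\Psi_E$ lies in the $M(F)$-orbit of characters attached to $E$. We say that $\pi$ supports the $\Psi_E$-Fourier coefficient if $W_\varphi\ne0$ for some $\varphi\in\pi$. Since $m_e$ commutes with $x_\beta$, we have $\lambda(x_\beta(r))=r$. Also $\lambda(\theta^\vee(z)u\theta^\vee(z)^{-1})=z\lambda(u)$.

\subsection{Matrices and the Big Cell}
The coordinates along $-\alpha-\beta$ and $-2\alpha-\beta$ identify $\bar U_E/\bar U$ with $(E/F)^2$. By \eqref{comm}, the element
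\[
\bar n(r)=m_e^{-1}x_{-\beta}(r)m_e
\]
has coordinates $r(e_1,e_2)$, where $(e_1,e_2)=(\pm e,\pm e^\#)$. This pair is a basis of $E/F$, because $e^\#\equiv e^2-\Tr(e)e$ modulo $F$. Write the coordinates of a general $\bar n\in\bar U_E$ as $(e_1,e_2)\xi(\bar n)$. This defines an isomorphism $\xi:\bar U_E/\bar U\to\Mat_2$.

Since $1\times b\equiv-b$ modulo $F$, the relations \eqref{comm} show that $x_{\pm\alpha}(F)$ act on $(E/F)^2$ by elementary matrices. The torus of $G$ acts by $\mathrm{diag}(\alpha+\beta,2\alpha+\beta)$. We use this action to identify $M$ with $GL_2$. Then
\begin{equation}\label{xi}
\xi(m^{-1}\bar nm)=\xi(\bar n)\,m,\qquad \xi(\bar n(r))=r\cdot1,\qquad \nu(m)=\det m .
\end{equation}
The coroots of the three positive long roots are $\mathrm{diag}(z,1)$, $\mathrm{diag}(1,z)$ and $\theta^\vee(z)=z\cdot 1$.

\subsection{The Degenerate Eisenstein Series}
Put $\omega=\omega_s=\chi|\cdot|^{s+5/2}$, and define $\sigma$ by $|\omega|=|\cdot|^\sigma$. A section is a family of smooth functions $f=f_s$ on $H(\A)$, holomorphic in $s$, with $f(ph)=\omega(\nu(p))f(h)$ for $p\in P_E(\A)$. It is standard if its restriction to the maximal compact subgroup is independent of $s$. An $SL_2$ calculation gives, globally and locally,
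\begin{equation}\label{cell}
f(\mu x_\beta(r)g)=\omega(r)^{-1}f(\bar n(1/r)g)\qquad(r\text{ invertible}).
\end{equation}
The normalized Eisenstein series is
\[
\mathcal E_E^*(\chi,s,f,h)=j_E(\chi,s)\sum_{\gamma\in P_E(F)\bs H(F)}f(\gamma h),
\]
where
\[
j_E(\chi,s)=\cL_F(s+\tfrac52,\chi)\,\frac{\cL_E(s+\frac32,\chi\circ\Nm)}{\cL_F(s+\frac32,\chi)}\,\cL_F(2s+1,\chi^2).
\]
The local factors $j_{E,v}$ are Artin--Weil $\cL$-factors, so they have no zeros.

The series converges for large $\sigma$ and continues meromorphically. We use the continuation in its form for smooth sections \cite{La,BK}. Namely, fix the data at the finite places and a point $s_0$. For some $N$, the function $(s-s_0)^N\mathcal E_E^*$ is holomorphic near $s_0$, with values in functions of moderate growth, and it depends continuously on the smooth archimedean section.

\section{The Zeta Integral}

For $\varphi\in\pi$ put
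\[
\cZ_E(\chi,s,\varphi,f)=\int_{G(F)\bs G(\A)}\varphi(g)\,\mathcal E_E^*(\chi,s,f,g)\,dg .
\]
This is meromorphic in $s$, by the rapid decay of $\varphi$. Globally and at each place, define
\[
\cF(g)=\int f(\mu x_\beta(r)g)\psi(r)\,dr .
\]
It satisfies $\cF(ug)=\Psi_E(u)^{-1}\cF(g)$ for $u\in U$.

Let $\varphi$ and $f$ be factorizable. Let $S$ be a finite set of places containing the archimedean places and those above $2$ and $3$. Assume that all data are unramified at each $v\notin S$:
\begin{itemize}
\item $\chi_v$ is unramified, $\varphi_v$ is spherical, and $f_v$ is spherical with $f_v(1)=1$;
\item $\psi_v$ has conductor $\mO_v$, and $e$ is integral with unit discriminant.
\end{itemize}
At these places all Haar measures give volume $1$ to the integral points. If $t_{\pi_v}\in G_2(\C)$ is the Satake parameter, then
\[
\cL^S(s,\pi,\chi,\st)=\prod_{v\notin S}\det\bigl(1-\chi_v(\varpi_v)q_v^{-s}\st(t_{\pi_v})\bigr)^{-1}.
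\]
For large $\sigma$ define
\[
d_S(s,\varphi_S,f_S)=j_{E,S}(\chi,s)\int_{U(F_S)\bs G(F_S)}W_\varphi(g)\cF_S(g)\,dg .
\]

\begin{Thm}\label{main}
We have
\begin{equation}\label{euler}
\cZ_E(\chi,s,\varphi,f)=\cL^S(s+\tfrac12,\pi,\chi,\st)\,d_S(s,\varphi_S,f_S).
\end{equation}
Suppose that $\pi$ supports the $\Psi_E$-Fourier coefficient, and take $S$ so large that $W_{\varphi^0}(1)\neq0$ for some $\varphi^0$ spherical outside $S$. Then $\cL^S(s,\pi,\chi,\st)$ and $d_S$ continue meromorphically to $\C$. For every $s_0$ there are factorizable $K$-finite data $\varphi_S,f_S$, with $f_S$ standard, such that $d_S$ is holomorphic and non-zero at $s_0$.
\end{Thm}

\begin{Remark}
We have spelled out two conditions on $S$ that are used tacitly in \cite{Se}. One is that $e$ has unit discriminant outside $S$. The other is the existence of $\varphi^0$, without which $d_S$ vanishes identically. Neither affects the continuation of $\cL^S$, since enlarging $S$ removes only finitely many Euler factors.
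\end{Remark}

The theorem follows from three results, proved in Sections \ref{sec:unfold}, \ref{sec:unr} and \ref{sec:ram}.

\begin{Thm}[Unfolding]\label{unfold}
For large $\sigma$ the function $|\cF|$ is integrable over $U(\A)\bs G(\A)$, and
\[
\cZ_E(\chi,s,\varphi,f)=j_E(\chi,s)\int_{U(\A)\bs G(\A)}W_\varphi(g)\cF(g)\,dg .
\]
\end{Thm}

\begin{Thm}[Unramified Computation]\label{unr}
Let $v\notin S$. Let $W$ be a bounded function on $G(F_v)/G(\mO_v)$ with $W(ug)=\Psi_E(u)W(g)$, on which the spherical Hecke algebra acts by the character of $\pi_v$. For $\sigma$ larger than a bound independent of $v$,
\[
j_{E,v}(\chi,s)\int_{U(F_v)\bs G(F_v)}W(g)\cF_v(g)\,dg=\cL(s+\tfrac12,\pi_v,\chi_v,\st)\,W(1).
\]
\end{Thm}

\begin{Thm}[Ramified Computation]\label{ram}
The identity \eqref{euler} implies the remaining assertions of Theorem \ref{main}.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
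Since $W_\varphi$ is bounded, the unfolded integral converges absolutely. It is the limit, over finite sets $\Omega\supset S$, of the corresponding integrals over $U(F_\Omega)\bs G(F_\Omega)$; here we use that $\prod_{v\notin S}\cF_v(1)$ converges, by \eqref{Fformula} below. For $v\in\Omega\setminus S$, apply Theorem \ref{unr} to $g_v\mapsto W_\varphi(gg_v)$ with the other coordinates fixed. This removes $v$ from $\Omega$ and produces its Euler factor. Passing to the limit gives \eqref{euler}, and Theorem \ref{ram} gives the rest.
\end{proof}

\section{$G_2$ Orbits in $P_E\bs H_E$}\label{sec:orbits}

Identify a point $P_Eh$ of $X=P_E\bs H$ with the line through $\Ad(h^{-1})\se_\theta$.

\begin{Prop}\label{orbits}
The stabilizer of $P_E\mu$ in $G$ is $T^\mu U^\mu$. Every other $G(F)$-orbit in $X(F)$ contains a point with stabilizer $P$ or $LR$.
\end{Prop}

\begin{proof}
The points whose $G$-orbit misses the big cell $P_E\bar U_E$ form a closed $G$-stable set. If this set were non-empty, it would contain a point fixed by the Borel subgroup of $G$. That subgroup contains $x_\alpha(1)x_\beta(1)$, which is regular unipotent in $H$ and so fixes only the base point. The base point lies in the big cell, so the set is empty. As $G(F)$ is Zariski dense in $G$, every $G(F)$-orbit meets the big cell.

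By \eqref{xi}, the $M(F)\bar U(F)$-orbit of $P_E\bar n$ is determined by the subspace of $E/F$ spanned by the two coordinates of $\bar n$. If this subspace is all of $E/F$, the orbit contains $P_E\bar n(1)=P_E\mu x_\beta(1)$. Otherwise it contains $P_Ex_{-\alpha-\beta}(c)$ for some $c\in E$. There are three possibilities for $c$.

If $c\in F$, we have the orbit of the base point, whose stabilizer is $P$.

If $c$ generates $E$, then $x_{-\alpha-\beta}(c)w_\beta=w_\beta x_{-\alpha}(\pm c)$ is the element $\mu$ formed with $\pm c$ in place of $e$. Its translate by $x_\beta(1)$ has coordinates spanning $E/F$, so we are again in the orbit of $P_E\mu$.

In the remaining case, $c$ has a double eigenvalue, which is rational. We may then take $c$ to be an idempotent of trace $1$, so that $c^\#=0$. The line is spanned by $\se_\theta\pm\se_{2\alpha+\beta}(c)$, and one of $x_{\alpha+\beta}(\pm1)$ moves it to the line through $\se_{2\alpha+\beta}(c)$.

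To find the stabilizers, use the $G$-isomorphism $\mathfrak h/\mathfrak g\cong V_7\otimes E/F$, where $V_7$ is the standard representation, with weight vectors $v_\gamma$. The image of $\se_{2\alpha+\beta}(c)$ is a multiple of $v_{2\alpha+\beta}\otimes c$, so the stabilizer of its line lies in $Q$. This stabilizer contains $LR$, and it does not contain $x_\alpha(1)$, since $\Tr c\ne0$. As $V/R$ is irreducible under $L$, the stabilizer is $LR$.

The image of $\Ad(\mu^{-1})\se_\theta$ is $v_{2\alpha+\beta}\otimes e+v_{\alpha+\beta}\otimes e^\#$, after scaling the weight vectors. An element fixing $P_E\mu$ therefore acts by a scalar on the plane spanned by these two weight vectors, and so lies in $T^\mu U$. The group $T^\mu$ fixes $P_E\mu$. Finally $P_E\mu u=P_Ew_\beta x_\beta(\lambda(u))m_e$ for $u\in U$, and this equals $P_E\mu$ exactly when $\lambda(u)=0$.
\end{proof}

In particular the orbit of $P_E\mu$ has dimension $9$ and is open. Since $w_\beta\theta=\theta-\beta$, every section satisfies
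\begin{equation}\label{stab}
f(\mu\,u\,\theta^\vee(z)g)=\omega(z)f(\mu g)\qquad(u\in U^\mu).
\end{equation}

\section{Unfolding of the Zeta Integral}\label{sec:unfold}

We first describe $\cF$ locally. Fix a place $v$ and $m\in M(F_v)$. Take an Iwasawa decomposition $m_em=n\tau k$ in $M_E(F_v)$, with $n\in x_\alpha(E_v)$ and $\tau$ in the maximal torus. Put $y=\beta(\tau)$, and note that $|\theta(\tau)|=|\det m|$. Moving $n\tau$ to the left gives
\begin{equation}\label{Flocal}
\cF_v(mg)=\omega\bigl(\theta(\tau)/y\bigr)\,|y|\int_{F_v}f(w_\beta x_\beta(r)kg)\psi(yr)\,dr .
\end{equation}
Moreover $m^{-1}\bar n(1)m=k^{-1}x_{-\beta}(y)k$. Applying $\xi$ shows that
\begin{equation}\label{content}
y^{-1}m\text{ lies in a fixed compact subset of }\Mat_2(F_v),\text{ which is }\Mat_2(\mO_v)\text{ if }v\notin S.
\end{equation}

Let $v\notin S$. Put $\rho=\omega(\varpi)$, $i=\val\det m$ and $c=\val y$. Then $f(w_\beta x_\beta(r))=(1-\rho)\sum_{j\geq0}\rho^j\mathbf 1_{|r|\le q^j}$, so \eqref{Flocal} and \eqref{content} give
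\begin{equation}\label{Fformula}
\cF_v(m)=(1-\rho)\sum_{0\le j\le c}\rho^{\,i-j}q^{-j},\qquad m\in\varpi^c\Mat_2(\mO_v),\qquad 2c\le i .
\end{equation}

\begin{Lem}\label{bound}
Let $\sigma>2$, $m\in M(F_v)$, and let $k'$ lie in the maximal compact subgroup of $G(F_v)$. Then
\[
\int_{F_v}|f(\mu x_\beta(r)mk')|\,dr\ll|\det m|^{(\sigma+1)/2},\qquad
|\cF_v(mk')|\le|\det m|^{(\sigma+1)/2}\phi_v(m).
\]
Here $\phi_v$ is a bounded function on $\Mat_2(F_v)$, compactly supported for finite $v$ and rapidly decreasing for infinite $v$. For $v\notin S$ one can take $\phi_v=\frac{1+q^{-\sigma}}{1-q^{1-\sigma}}\mathbf 1_{\Mat_2(\mO_v)}$.
\end{Lem}

\begin{proof}
By \eqref{content}, $|\det m|\ll|y|^2$. So the factor in front of the integral in \eqref{Flocal} has absolute value $|\det m|^\sigma|y|^{1-\sigma}\ll|\det m|^{(\sigma+1)/2}$. The integrand is integrable, uniformly in $kk'$, and this gives the first bound. Its derivatives in $r$ are also integrable, or for finite $v$ it is uniformly locally constant. Hence the integral decreases rapidly in $y$, or has compact support in $y$. With \eqref{content} this gives the second bound. The last assertion follows from \eqref{Fformula}.
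\end{proof}

\begin{proof}[Proof of Theorem \ref{unfold}]
By Lemma \ref{bound}, $\int|\cF|$ is bounded by a multiple of the Godement--Jacquet integral $\int_{GL_2(\A)}\prod_v\phi_v(m_v)\,|\det m|^{(\sigma+1)/2-3}\,dm$. This converges for large $\sigma$.

Write $[J]=J(F)\bs J(\A)$, and let $\varphi^J(g)=\int_{[J]}\varphi(xg)\,dx$. Split the Eisenstein series according to the orbits of Proposition \ref{orbits}. The orbit with stabilizer $P$ contributes an integral of $\varphi^U=0$.

An orbit with stabilizer $LR$ contributes an integral of $\int_{[SL_2]}\varphi^R(lg)\,dl$, where $SL_2$ is the derived group of $L$. Expand $\varphi^R$ along $V/R\cong\mathbb G_a^2$. The constant term is zero. The other characters form one $SL_2(F)$-orbit, represented by $\psi$ of the $\alpha$-coordinate, whose stabilizer is $x_\beta(F)$. The sum of the absolute values of the Fourier coefficients is integrable over $[SL_2]$, by the rapid decay of $\varphi$ and its derivatives. We may therefore unfold. The result contains an integration over $[x_\beta]$, hence one over $[U]$ with trivial character, and it vanishes.

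The open orbit contributes
\[
\int_{T^\mu(F)U(\A)\bs G(\A)}\int_\A\varphi^{U^\mu}(x_\beta(r)g)\,f(\mu x_\beta(r)g)\,dr\,dg .
\]
By cuspidality, $\varphi^{U^\mu}(x_\beta(r)g)=\sum_{a\in F^\times}W_\varphi(\theta^\vee(a)g)\psi(ar)$. By \eqref{stab}, the inner integral is then $\sum_{a\in F^\times}(W_\varphi\cF)(\theta^\vee(a)g)$. Since $W_\varphi\cF$ is integrable, the sum combines with the outer integral to give the stated formula.
\end{proof}

\section{Unramified Computation}\label{sec:unr}

Fix $v\notin S$ and drop it from the notation. Groups now stand for their $F$-points, and $K=G(\mO)$. Put
\[
t=\chi(\varpi)q^{-s-1/2},\qquad t'=1/(qt),\qquad\text{so that}\quad\rho=q^{-2}t .
\]
We write $\cF_t$ for $\cF$. The spherical Hecke algebra $\mathcal H$ acts on functions on $G/K$ by right translation. Let $\ell(t)\in\mathcal H[t]$ have Satake transform $\det(1-t\,\st)/(1-t)$. If $E$ is a product of fields of degrees $d$, put
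\[
C(t)=(1+t)\,\frac{1-q^{-2}t}{1-q^{-1}t}\prod_d\bigl(1-(t/q)^{d}\bigr).
\]
This is a polynomial with $C(0)=1$ and no zeros in $|t|<1$. It satisfies $j_E\cdot C(t)=(1-t)^{-1}$.

Let $\mathcal C$ be the space of functions $\phi$ on $G/K$ with $\phi(ug)=\Psi_E(u)^{-1}\phi(g)$ that are supported on finitely many double cosets $UgK$. Let $\delta\in\mathcal C$ be supported on $UK$, with $\delta(1)=1$. In \eqref{Fformula}, a non-zero value requires $m$ to be integral, and every power of $t$ that occurs is at least $i/2$. Hence
\[
\cF_t=\sum_{n\ge0}\cF_nt^n,\qquad \cF_n\in\mathcal C,\qquad\cF_0=\delta .
\]
The same formula shows that $\sum_n|\cF_n||t|^n$ satisfies the bound of Lemma \ref{bound}.

\begin{Prop}\label{key}
In $\mathcal C[[t]]$ we have $\ell(t)\cF_t=C(t)\,\delta$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{unr}]
The Weyl group of $G$ contains $-1$, so elements of $\mathcal H$ are invariant under $g\mapsto g^{-1}$. They are therefore self-adjoint for the pairing $\int_{U\bs G}W\phi$. Pairing Proposition \ref{key} with $W$ gives
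\[
\frac{\det(1-t\,\st(t_\pi))}{1-t}\int_{U\bs G}W\cF_t=C(t)W(1).
\]
This holds as an identity of power series, and so for large $\sigma$ by Lemma \ref{bound}. Now multiply by $j_E$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Identify $mGL_2(\mO)$ with the lattice $\Lambda=m\mO^2$, and put $i(\Lambda)=i(m)=\val\det m$. On functions of lattices define commuting operators
\[
\sT\phi(\Lambda)=\sum_{[\Lambda:\Lambda']=q}\phi(\Lambda'),\qquad \sZ\phi(\Lambda)=\phi(\varpi\Lambda),\qquad \sT'=\sT\sZ^{-1},
\]
and the polynomials
\begin{align*}
A(x)&=1-x\sT+qx^2\sZ, & D(t)&=A(q^{-2}t)\,(1-q^{-3}t\sZ),\\
A'(x)&=1-x\sT'+qx^2\sZ^{-1}, & D'(t)&=A'(qt)\,(1-q^{3}t\sZ^{-1}).
\end{align*}
A function on $\bar U\bs G/K$ is the same as a function of lattices. On such functions $\mathcal H$ acts through the Satake map to the Hecke algebra of $M$, twisted by $|\det|^{3/2}$. Explicitly, write $\sT=q^2(a+b)$ and $\sZ=q^3ab$. The non-zero weights of $\st$ are the coroots of the long roots, and they correspond to $a^{\pm1}$, $b^{\pm1}$, $(ab)^{\pm1}$. Since $D(t)=(1-ta)(1-tb)(1-tab)$, and $D'(t)$ is the same product with $a,b$ inverted,
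\begin{equation}\label{satake}
\ell(t)\text{ acts on functions on }\bar U\bs G/K\text{ as }D(t)D'(t).
\end{equation}

For small $t>0$ define
\[
\cR\phi(g)=\int_{\bar U}\phi(\bar ug)\,d\bar u,\qquad
\cJ_t(h)=\int_{\bar U_E}f(\bar nh)\,\psi(\tr\xi(\bar n))\,d\bar n .
\]
The second integral converges absolutely, as does every intertwining integral for a sufficiently positive parameter. For the same reason, Lemma \ref{bound} shows that $\cR\cF_t$ converges absolutely as a double integral over $\bar u$ and $r$, and that it equals $\sum_nt^n\cR\cF_n$. The map $\cR$ commutes with $\mathcal H$. We need four lemmas.

\begin{Lem}\label{inj}
The map $\cR$ is defined on $\mathcal C$ and is injective there.
\end{Lem}

\begin{Lem}\label{fourier}
For small $t>0$ we have $D'(t)\,\cR\cF_t=D(t')\,\cJ_t$ as functions of lattices.
\end{Lem}

\begin{Lem}\label{sym}
For each $h\in H$, the value $\cJ_t(h)$ is a Laurent polynomial in $t$, and
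\[
\cJ_t(h)\cJ_{t'}(1)=\cJ_{t'}(h)\cJ_t(1).
\]
\end{Lem}

\begin{Lem}\label{value}
$\cJ_t(1)=C(t)$.
\end{Lem}

Granting these, fix a lattice $\Lambda$. By \eqref{satake} and Lemma \ref{fourier},
\[
\frac{\cR\bigl(\ell(t)\cF_t\bigr)(\Lambda)}{C(t)}=\frac{\bigl(D(t)D(t')\cJ_t\bigr)(\Lambda)}{C(t)} .
\]
The left side is holomorphic at $t=0$, with value $\cR\delta(\Lambda)$. By Lemmas \ref{sym} and \ref{value}, the right side is a rational function, holomorphic for $0<|t|<1$ and invariant under $t\mapsto t'$. The disc $|t|<1$ and its image under $t\mapsto t'$ cover the Riemann sphere. The function is therefore constant, so $\cR(\ell(t)\cF_t)=C(t)\,\cR\delta$. Applying Lemma \ref{inj} to each coefficient proves Proposition \ref{key}.\qed

\subsection{Proof of Lemma \ref{inj}}
Write $\bar u=um'k$ with $u\in U$, $m'\in M$ and $k\in K$. Then $q^{i(m')}$ is the sup norm of $\Ad(\bar u^{-1})\se_\theta$. This vector has $\se_\theta$-coefficient $1$. In the grading by $\theta^\vee$, its components of degrees $1$ and $0$ determine $\bar u$ by polynomials over $\mO$. Hence $i(m')>0$ unless $\bar u\in K$, and $i(m')$ is bounded only on relatively compact sets.

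For $\phi\in\mathcal C$, the integrand in $\cR\phi(m)=q^{3i(m)}\int\phi(m\bar u)\,d\bar u$ thus has compact support. If $\phi\ne0$, choose $m$ in its support with $i(m)$ maximal. Only $\bar u\in K$ contribute, and $\cR\phi(m)=q^{3i(m)}\phi(m)\ne0$.\qed

\subsection{Proof of Lemma \ref{fourier}}
For $x=\xi(\bar n)\in\Mat_2(F)$ put
\[
\Phi(x)=\int_{\bar U}f(\bar n\bar u)\,d\bar u,\qquad \widehat\Phi(y)=\int_{\Mat_2(F)}\Phi(x)\psi(\tr xy)\,dx .
\]
The function $\Phi$ is integrable, invariant under translation by $\Mat_2(\mO)$, and right $GL_2(\mO)$-invariant. Define a function of lattices by $\Phi^\sharp(m)=(qt)^{i(m)}\Phi(m)$. Moving $m$ to the left and using \eqref{xi} gives
\begin{equation}\label{move}
\int_{\bar U}f(\bar n(r)\bar um)\,d\bar u=(qt)^{i(m)}\Phi(rm),\qquad
\cJ_t(m)=(q^3t)^{i(m)}\widehat\Phi(m^{-1}).
\end{equation}

We first carry out the integration over $r$ in $\cF_t$. The integral of $\psi$ over $\val r=k$ is $(1-q^{-1})q^{-k}$ for $k\ge0$, is $-1$ for $k=-1$, and is zero otherwise. So \eqref{cell} and \eqref{move} give
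\[
\cR\cF_t(m)=(qt)^{i(m)}\int_F\omega(r)^{-1}\psi(r)\,\Phi(r^{-1}m)\,dr
=\Bigl[(1-q^{-1})\sum_{k\ge0}(q^3t\sZ^{-1})^k-q^{-3}t'\sZ\Bigr]\Phi^\sharp(m).
\]
The series telescopes:
\begin{equation}\label{tate}
(1-q^3t\sZ^{-1})\,\cR\cF_t=(1-q^{-3}t'\sZ)\,\Phi^\sharp .
\end{equation}

Next we apply Fourier duality to the lattice $m\Mat_2(\mO)$, whose volume is $q^{-2i(m)}$:
\[
\int_{m\Mat_2(\mO)}\Phi=q^{-2i(m)}\int_{\Mat_2(\mO)m^{-1}}\widehat\Phi .
\]
Up to null sets, the left domain is the union of the cosets $m'GL_2(\mO)$ with $\Lambda'\subset\Lambda$, where $\Lambda'=m'\mO^2$. The right domain is the union of the cosets $GL_2(\mO)m'^{-1}$ with $\Lambda'\supset\Lambda$. These cosets have volumes $q^{-2i(m')}$ and $q^{2i(m')}$ times that of $GL_2(\mO)$. Multiplying by $(q^3t)^{i(m)}$ and using \eqref{move}, we obtain
\begin{equation}\label{GJ}
\sum_{\Lambda'\subset\Lambda}(q^{-2}t')^{i(\Lambda')-i(\Lambda)}\,\Phi^\sharp(\Lambda')=\sum_{\Lambda'\supset\Lambda}(qt)^{i(\Lambda)-i(\Lambda')}\,\cJ_t(\Lambda').
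\end{equation}
Both sums converge absolutely.

The operator $A(x)$ inverts the summation $\phi\mapsto\sum_{\Lambda'\subset\Lambda}x^{i(\Lambda')-i(\Lambda)}\phi(\Lambda')$. This is Tamagawa's M\"obius inversion \cite{Ta}: the coefficient of $\phi(\Lambda')$ in the composite is a power of $x$ times $1$, $1-1$ or $1-(q+1)+q$, according as $\Lambda/(\Lambda'+\varpi\Lambda)$ has dimension $0$, $1$ or $2$. Likewise $A'(x)$ inverts the summation over superlattices. Applying $A(q^{-2}t')A'(qt)$ to \eqref{GJ} gives the unramified Godement--Jacquet functional equation \cite{GJ} in the form
\[
A'(qt)\,\Phi^\sharp=A(q^{-2}t')\,\cJ_t .
\]
Apply $A'(qt)$ to \eqref{tate} and substitute this identity. The lemma follows.\qed

\subsection{Proof of Lemma \ref{sym}}
The trace form identifies the dual of $\mO_E/\mO$ with the lattice $\mO_E^0$ of elements of trace zero. If $\bar n$ has coordinates $(c,b)\in(E/F)^2$, then
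\begin{equation}\label{char}
\tr\xi(\bar n)=\Tr(y_1c)+\Tr(y_2b),
\end{equation}
where $y_1,y_2$ is the basis of $\mO_E^0$ dual to $e_1,e_2$.

\emph{The linear form $\tr\xi$ is non-zero on the stabilizer in $\bar U_E$ of every point of $X$ outside the big cell.} To prove this, work over $\bar F$. The abelianization of $\bar U_E$ is the tensor product of the standard representations of the three copies of $SL_2$ in $M_E$. A linear form on it is thus a $2\times2\times2$ array indexed by roots of $H$, and Cayley's hyperdeterminant $\mathrm{Det}$ is a quartic relative invariant of $M_E$ \cite[Chapter 14]{GKZ}.

Our array has zeros at two opposite corners. Its other entries are, up to one sign for each triple, the conjugates $p_k$ of $y_1$ and $p_k'$ of $y_2$. Since $\sum p_k=\sum p_k'=0$,
\[
\mathrm{Det}=\sum_k(p_kp_k')^2-2\sum_{k<l}p_kp_k'p_lp_l'=(p_1p_2'-p_2p_1')^2\neq0 .
\]

A point outside the big cell has the form $P_Ewm\bar n$, where $m\in M_E$, $\bar n\in\bar U_E$, and $w$ is a Weyl element with $\eta=w^{-1}\theta\ne\theta$. Its stabilizer contains the $m\bar n$-conjugates of the root groups $\gamma$ of $\bar U_E$ with $\langle\gamma,\eta^\vee\rangle\ge0$. If our form vanished on it, an $M_E$-translate of the array would be supported on roots with $\langle\gamma,\eta^\vee\rangle\le-1$. By invariance, each monomial of $\mathrm{Det}$ involves four roots with sum $-2\theta$. Some monomial is non-zero on the translated array, so $\langle\theta,\eta^\vee\rangle\ge2$. This forces $\eta=\theta$, a contradiction.

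Let $I_t$ be the induced representation at the parameter $t$, and let $I_t^\circ\cong C_c^\infty(\bar U_E)$ be the subspace supported in the big cell. The stabilizers above are unipotent. They therefore act trivially on the fibres, while $\psi(\tr\xi)$ is non-trivial on them. An equivariant sheaf for an algebraic action has no invariant distributions if no orbit carries one \cite[6.9, 6.15]{BZ}. Hence $I_t/I_t^\circ$ has no coinvariants under $\bar U_E$ for our character. Since taking coinvariants is exact, $I_t$ has a unique equivariant functional up to scalars, and it extends integration against $\psi(\tr\xi)$ on $I_t^\circ$.

The same argument applies when $t$ is an indeterminate and the functions take values in $\C[t^{\pm1}]$. It gives one $\C[t^{\pm1}]$-linear functional that specializes to all of these functionals. For small $t$, uniqueness identifies its specialization with the convergent integral. So $\cJ_t(h)$ is a Laurent polynomial.

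For small $t>0$, the standard intertwining integral $I_t\to I_{t'}$ converges. It sends the spherical vector to a positive multiple of the spherical vector. By uniqueness, $\cJ_{t'}$ is then a multiple of $\cJ_t$ as a function on $H$. This proves the identity for small $t>0$, and hence for all $t$.\qed

\subsection{Proof of Lemma \ref{value}}
We have $\cJ_t(1)=\widehat\Phi(1)=\widehat\Phi(k)$ for every $k\in GL_2(\mO)$. So in \eqref{char} we may take $y_1,y_2$ to be any basis of $\mO_E^0$. The non-units of $\mO_E^0$ reduce to at most three of the $q+1$ lines in $\mO_E^0/\varpi$, so we may take $y_1$ to be a unit. The quadratic form
\[
\mathsf q(b)=\Tr(y_1b^\#)
\]
is then unimodular on $\mO_E$. Indeed, after splitting $E$, its bilinear form $\Tr(y_1(b\times c))$ has determinant $2\Nm y_1$.

List the roots of $G$ in angular order as
\[
(\gamma_{-5},\dots,\gamma_0)=(\beta,\ \alpha+\beta,\ \theta,\ 2\alpha+\beta,\ 3\alpha+\beta,\ \alpha),\qquad\gamma_{j+6}=-\gamma_j ,
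\]
and put $u_j=x_{\gamma_j}$. Then $\bar U_E=u_1\cdots u_5$, and $f$ is left invariant under $u_{-5}\cdots u_0$. Define
\[
f_1(h)=\int_Ff(u_1(r)h)\,dr,\quad
f_2(h)=\int_Ef_1(u_2(c)h)\psi(\Tr y_1c)\,dc,\quad
f_3(h)=\int_Ff_2(u_3(r)h)\,dr,
\]
so that
\begin{equation}\label{J1}
\cJ_t(1)=\int_F\int_Ef_3\bigl(u_4(b)u_5(a)\bigr)\psi(\Tr y_2b)\,db\,da .
\end{equation}
The function $f_1$ is left invariant under $u_{-4}\cdots u_1$. The functions $f_2$ and $f_3$ transform on the left, under $u_{-3}\cdots u_2$ and $u_{-1}\cdots u_3$ respectively, by $\psi(-\Tr y_1c)$, where $c$ is the $u_2$-coordinate.

The first two integrals have rank one. We have $f_1(1)=(1-\rho)/(1-q\rho)$, and the coroot $(\alpha+\beta)^\vee(z)$, $z\in E^\times$, acts on $f_1$ by $\omega(\Nm z)|\Nm z|^{-1}$. The formula for the spherical Whittaker integral on $SL_2(E)$ gives
\begin{equation}\label{f2}
f_2(1)=\frac{1-\rho}{1-q\rho}\prod_d\bigl(1-(q\rho)^d\bigr)=\frac{C(t)}{1+t}.
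\end{equation}

The next two integrals are determined by their supports. Let $c\in\mO_E$. By \eqref{comm}, right invariance under $u_{-2}(c)$ and under $u_0(c)$ gives
\[
f_2(u_3(r))=\psi(\pm r\Tr y_1c)\,f_2(u_3(r)),\qquad
f_3(u_4(b))=\psi\bigl(\pm\Tr(y_1(b\times c))\bigr)f_3(u_4(b)).
\]
Both pairings are unimodular. The first identity thus shows that $f_3(1)=f_2(1)$, and the second that
\[
f_3(u_4(b))=f_2(1)\,\mathbf 1_{\mO_E}(b).
\]
So the range $a\in\mO$ contributes $f_2(1)$ to \eqref{J1}.

For $|a|>1$ we have $u_5(a)\in u_{-1}(\pm1/a)\,\tau K$, where $\tau=\gamma_{-1}^\vee(1/a)$. The values of $\theta,\gamma_1,\gamma_2,\gamma_3,\gamma_4$ at $\tau$ are $a^{-1},a^{-1},1,a,a$. Hence $f_3(\tau h)=\omega(a)^{-1}f_3(h)$, and \eqref{comm} gives
\[
f_3\bigl(u_4(b)u_5(a)\bigr)=\psi\bigl(\pm\mathsf q(b)/a\bigr)\,\omega(a)^{-1}f_3\bigl(u_4(b/a)\bigr).
\]
Put $g(b)=\pm\mathsf q(b)+\Tr y_2b$ and
\[
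N_k=\int_{|a|\le q^k}\int_{\mO_E}\psi(a\,g(b))\,db\,da=q^k\,\mathrm{vol}\{b\in\mO_E:\ g(b)\equiv0 \bmod\varpi^k\}.
\]
Replacing $b$ by $ab$ in \eqref{J1}, and noting that $q^3\rho=qt$, we find
\[
\cJ_t(1)=f_2(1)\Bigl(1+\sum_{k\ge1}(qt)^k(N_k-N_{k-1})\Bigr),\qquad N_0=1 .
\]

It remains to count points on the quadric $g=0$. Choose a basis $1,\varepsilon_1,\varepsilon_2$ of $\mO_E$ with $\Tr(y_j\varepsilon_k)=\delta_{jk}$, and write $b=b_0+b_1\varepsilon_1+b_2\varepsilon_2$. Since $\Tr y_1=\Tr y_2=0$,
\[
g(b)=\pm\bigl(-b_0b_1+\mathsf q(b_1\varepsilon_1+b_2\varepsilon_2)\bigr)+b_2 ,
\]
and $\mathsf q(\varepsilon_2)$ is a unit by unimodularity. Modulo $\varpi$ there are $q(q-1)$ zeros with $b_1\ne0$, one for each $(b_1,b_2)$. There are $2q$ zeros with $b_1=0$, since $\pm\mathsf q(\varepsilon_2)b_2^2+b_2$ has two simple roots. All these zeros are smooth. By Hensel's lemma, $N_k=1+q^{-1}$ for every $k\geq1$. Thus $\cJ_t(1)=f_2(1)(1+t)$, which is $C(t)$ by \eqref{f2}.\qed

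\section{Ramified Computation}\label{sec:ram}

\begin{proof}[Proof of Theorem \ref{ram}]
For $v\in S$ and $\eta\in C_c^\infty(G(F_v))$, define a section $f_\eta$ supported in the open orbit by
\[
f_\eta(\mu g)=\int_{F_v^\times}\int_{U^\mu(F_v)}\omega(z)^{-1}\eta\bigl(u\theta^\vee(z)g\bigr)\,du\,d^\times z .
\]
This is compatible with \eqref{stab}, and it is holomorphic in $s$. The function $W_\varphi(\theta^\vee(z)g)$ is bounded. It decreases rapidly as $|z|\to\infty$, locally uniformly in $g$, by the smoothness of $\varphi$. So for $\sigma>5$, and with the coordinates at the other places fixed, the section $f_\eta$ satisfies
\begin{equation}\label{mellin}
\int_{U(F_v)\bs G(F_v)}W_\varphi\,\cF_v=\int_{U^\mu(F_v)\bs G(F_v)}W_\varphi(g)f_\eta(\mu g)\,dg
=\int_{F_v^\times}W_{\pi(\eta)\varphi}(\theta^\vee(z))\,\omega(z)|z|^{-5}d^\times z .
\end{equation}

We may take $\varphi^0$ to be factorizable. For a factorizable Schwartz--Bruhat function $\phi$ on $F_S$, put $\varphi^1=\int\phi(r)\pi(x_\beta(r))\varphi^0\,dr$. Then $W_{\varphi^1}(\theta^\vee(z))=\widehat\phi(z)W_{\varphi^0}(\theta^\vee(z))$. Take $\widehat\phi$ to be a non-negative bump function with small support around $1\in F_S^\times$. The function
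\[
\mathcal M(s)=\int_{F_S^\times}W_{\varphi^1}(\theta^\vee(z))\,\omega(z)|z|^{-5}d^\times z
\]
is then entire, and $\mathcal M(s_0)\ne0$.

At each finite $v\in S$, take $\varphi_v=\varphi^1_v$ and $f_v=f_\eta$, where $\eta$ is the normalized characteristic function of a small compact open subgroup fixing $\varphi_v$. At each infinite $v$, the Dixmier--Malliavin theorem \cite{DM} writes the smooth vector $\varphi_v^1$ as a finite sum of vectors $\pi_v(\eta)\varphi_v$ with $\varphi_v$ smooth. By \eqref{mellin}, we obtain finitely many factorizable data whose functions $d_S$ add up to $j_{E,S}\mathcal M$.

Summing \eqref{euler} over these data shows that $\cL^S(s+\frac12,\pi,\chi,\st)\,j_{E,S}\mathcal M$ is meromorphic on $\C$. Hence so is $\cL^S$, and hence so is every $d_S=\cZ_E/\cL^S$. Since $j_{E,S}$ has no zeros, at least one of these data gives a function $d_S$ of order at most $0$ at $s_0$.

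We now make this datum standard and $K$-finite. Expand the restriction of each archimedean section to the maximal compact subgroup in a Taylor series at $s_0$. The poles at $s_0$ have bounded order, so only finitely many Taylor coefficients affect the Laurent coefficients of $d_S$ of degree at most $0$. Some choice of standard archimedean sections therefore also gives order at most $0$. Each Laurent coefficient is continuous in the archimedean $\varphi_v$ and $f_v$, so we may replace these by nearby $K$-finite vectors. At a finite place, $f_\eta$ is already an exponential in $s$ times a standard section, and we discard the exponential.

Finally, suppose that $d_S$ has a pole of order $k$ at $s_0$. Fix a finite place $v\in S$, and replace $\varphi_v$ by
\[
\bigl(\pi_v(\theta^\vee(\varpi_v^{-1}))-q_v^5\omega_{s_0}(\varpi_v)\bigr)^k\varphi_v ,
\]
shrinking the support of $\eta$ so that the new vector is fixed. By \eqref{mellin}, this multiplies $d_S$ by $q_v^{5k}\bigl(\omega_s(\varpi_v)-\omega_{s_0}(\varpi_v)\bigr)^k$, which vanishes to order exactly $k$ at $s_0$. The resulting $d_S$ is holomorphic and non-zero at $s_0$.
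\end{proof}

\end{document}
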